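\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Tilings of the sphere by congruent sets of arbitrarily small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Problem 60 of the Scottish Book, posed by Ruziewicz, asks whether the two-dimensional sphere is a union of finitely many congruent closed connected sets with disjoint interiors and arbitrarily small diameter. We prove that it is, with boundaries of measure zero. This answers version (c) of the problem. The tile is built from a fractional tiling by a random packing, and the remaining error is absorbed by an infinite sequence of local modifications which accumulate on a null set. The interior of the tile is not connected. The versions with polygonal or rectifiable boundaries are not settled here.

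\medskip
{\it 2020 MR Subject Classification} 52C20, 05B45, 28A75
\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent polygons are now classified: see \cite{ua} for triangles, \cite{lw,cly1} for quadrilaterals and \cite{wy,cly2} for pentagons. The lists have a common feature. All tilings with many tiles are earth map tilings or their modifications, and their tiles become thin but not short. For example, in the three infinite sequences of Liao and Wang \cite{lw}, the edge lengths tend to $\pi/3$ or $\arccos\frac13$.

Whether congruent tiles can be small at all is a much older question. In Problem 60 of the Scottish Book \cite{sb}, Ruziewicz asked if the sphere can be represented as a union of finitely many closed, connected, congruent regions of arbitrarily small diameter, no two having an interior point in common. He gave three versions, in which the boundaries are (a) polygons, (b) curves of finite length, (c) sets of measure zero. The familiar tiling by $120$ triangles has diameter about $0.65$ on the unit sphere. We know of no construction in the literature with diameters tending to zero, even for disconnected measurable tiles. We give one.

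\begin{theorem*}
For every $\eps_0>0$ there is an integer $k$ with the following property. For every sufficiently large even $n$, there are a compact set $T\subset S^2$ and rotations $g_1,\dots,g_{kn}$ such that
\begin{enumerate}
\item the sets $g_iT$ cover $S^2$ and have pairwise disjoint interiors;
\item the diameter of $T$ is less than $\eps_0$;
\item the boundary of $T$ has measure zero.
\end{enumerate}
One may take $T$ to be the closure of its interior. By adding to it a compact null set which leaves the interior unchanged, one may instead take $T$ to be connected.
\end{theorem*}

So version (c), for closed connected sets, has a positive answer. We stress the limits of this statement. The interior of our tile has many components, and the null set joining them runs through other tiles. The whole difficulty lies in (1)--(3). The theorem does not decide (a) or (b), nor the question for tiles which are topological discs.

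\subsection*{Modifications of the tile}
The rotations will be the products $\gamma b$. Here $\gamma$ runs over a dihedral group $\Gamma$ of order $n$ preserving the poles, as for an earth map tiling, and $b$ runs over a fixed set $\cB$ of $k$ rotations. The set $\cB$ is a union of cosets $b_jH_j$, where $1=H_0\subset H_1\subset\cdots$ are cyclic groups of rotations about one point $o$ near the tile. If a piece of the tile is turned about $o$ by an element of $H_{j+1}$, then the cosets with index greater than $j$ notice no change. Such modifications push any error towards a pole. Near the pole only $H_0$ is involved, and there they move an error without multiplying it.

The main step is to cancel errors of opposite signs exactly, with finitely many rotations and without creating a boundary of positive measure. For this we show that a suitable finite set of small rotations can imitate a set of the same kind at a smaller scale, with much better precision, using only a small part of the available room.

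\subsection*{Related work}
Conley, Greb\'\i k and Pikhurko \cite{cgp} proved that generic rotations admit no measurable tile at all; see also \cite{gip}. So the rotations need a special structure. Measurable equidecompositions on the sphere were obtained from spectral gap in \cite{gmp}. Flows were brought into circle squaring in \cite{mu}, and gave Jordan measurable pieces in \cite{mnp}. Those results match two sets, while a point of our tile must fit in $kn$ places at once. We do not use them.

The general scheme is borrowed from combinatorics. It consists of the nibble of R\"odl \cite{ro}, followed by a cover-down step and absorption \cite{rrs,ke}. Keevash and Lim \cite{kl} recently applied this scheme to a different tiling problem. The use of commutators to gain precision comes from the Solovay--Kitaev algorithm \cite{dn}.

\subsection*{Outline of the paper}
Section \ref{basic} chooses the rotations and finds a fractional tiling. Section \ref{sec-transport} cancels two sets of equal area by means of finitely many small rotations. Section \ref{sec-absorber} uses this to build absorbers. Section \ref{sec-packing} packs absorbers and discs at random until most of the sphere is covered. Section \ref{sec-finish} covers the rest and proves the theorem.

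\section{Basic Facts}\label{basic}

Distances on $S^2$ are geodesic, $B(x,r)$ is an open disc, and $|U|$ is the area of $U$. A \emph{Jordan set} is a set whose boundary has measure zero. A set has \emph{complexity} at most $M$ if its boundary is contained in $M$ circles. Until the end of Section \ref{sec-finish} we ignore null sets, and we identify a set with its indicator function.

Let $G=SO(3)$, acting on functions by $gf=f\circ g^{-1}$. The bi-invariant distance $d(g,g')$ is the angle of $g^{-1}g'$. The rotation about $X\in\mathbb R^3$ by the angle $|X|$ is $\exp X$. The letter $c$ denotes small positive constants.

Fix a pole $p$. The \emph{height} of $y$ is $\hgt(y)=\dist(y,\{\pm p\})\in[0,\frac\pi2]$. Let $Z$ be the group of rotations preserving $\{\pm p\}$. A $Z$-invariant function is called \emph{zonal}. The \emph{axis} of $g\in G$ will mean $\alpha(g)=\pm g^{-1}p$, regarded as a point of the projective plane. Then $\hgt(gx)=\dist(x,\alpha(g))$, and $\alpha(g)=\alpha(g')$ if and only if $g'\in Zg$. For even $n$, let $\Gamma\subset Z$ be a dihedral group of order $n$, and put $[f]=\sum_{\gamma\in\Gamma}\gamma f$. Every element of $Z$ is within $O(1/n)$ of $\Gamma$.

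\subsection*{The rotations}
Fix a small $\eps>0$ and a point $o$ at distance $\eps$ from $p$. Put $t_j=(j+1)\eps$ for $0\le j\le m$, where $m$ is maximal with $t_m\le\frac\pi2-\eps$. Further numbers $t_{m+1},\dots,t_J\in(0,\frac\pi2)$ will be chosen in Proposition \ref{fractional}, with all $t_j$ distinct. Let $H_0$ be trivial. For $1\le j\le m+1$, let $H_j$ be the group of rotations about $o$ of order $5\cdot2^{j-1}$. Put $H=H_{m+1}$, and $H_j=H$ for all $j>m$. Take $b_0=1$ and $b_j\in G$ with $\dist(b_jo,p)=t_j$. Define
\[
\cB_j=\bigcup_{i\le j}b_iH_i,\qquad \cB=\cB_J,\qquad k=\#\cB,
\]
\[
\Phi f=\sum_{b\in\cB}[bf],\qquad \bar\Phi f=\sum_{b\in\cB}\int_Z \zeta bf\,d\zeta,
\]
where $d\zeta$ is the Haar probability measure. Our goal is a Jordan set $T\subset B(o,20\eps)$ with $\Phi T=1$. If $f$ is $L$-Lipschitz, then $\Phi(f/n)=\bar\Phi f+O(L/n)$.

Put $D=B(o,10\eps)$. Let $h_1\in H_1$ be the rotation by $2\pi/5$, and let $d_1=\dist(p,h_1p)\in(\eps,2\eps)$. The \emph{constellation} of $g$ is $P(g)=\{\alpha(bg):b\in\cB\}$. We also put $P^+(g)=\bigcup_{h\in H}P(hg)$.

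The axes $\alpha(b_jh)$, $h\in H$, form a regular polygon of radius $t_j$ about $o$. So they are all distinct. For $j=1,2,\dots$ in turn, we multiply $b_j$ on the right by a generic rotation about $o$. This turns the $j$th polygon, and ensures that
\begin{equation}\label{general}
\begin{gathered}
\text{no three axes in $P(1)$ are collinear,}\\
\text{and their heights are distinct and less than $\tfrac\pi2$.}
\end{gathered}
\end{equation}

\begin{lemma}[Switch Lemma]\label{switch}
For $0\le j\le m$ and $h\in H_{j+1}$, we have
\[
\Phi(hU)-\Phi U=\sum_{b\in\cB_j}([bhU]-[bU]).
\]
\end{lemma}
\begin{proof}
For $i>j$ we have $b_iH_ih=b_iH_i$.
\end{proof}

\begin{lemma}[Descent Lemma]\label{descent}
There is $\eta>0$ with the following property. For each $t\in[3\eps,\frac\pi2]$ there are $1\le j\le m$, $h\in H_{j+1}\setminus H_j$ and $x\in B(o,3\eps)$, such that $\hgt(b_jx)=t$ and $\hgt(bx)\le t-\eta$ for all other $b\in\cB_j\cup\cB_jh$.
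\end{lemma}
\begin{proof}
Choose $j$ with $\eps\le t-t_j\le2\eps$. Put $b_jx$ at distance $t$ from $p$ on the ray through $b_jo$. For $i<j$, the points of $b_iHx$ have height at most $t_i+t-t_j\le t-\eps$. The points of $b_jHx$ lie on the circle of radius $t-t_j$ about $b_jo$, and $b_jx$ is the unique point of this circle farthest from $p$. Compactness gives a uniform $\eta$.
\end{proof}

\begin{lemma}\label{circle}
Let $x$ be uniformly distributed on a circle of radius $t\le\frac\pi2$ about $\xi$, and let $\xi'$ be a unit vector. Then $x\cdot\xi'$ lies in a given interval of length $\omega$ with probability $O(\sqrt{\omega/(t|\xi\times\xi'|)})$. If $c\le t\le\frac\pi2-c$, then $|x\cdot\xi'|\le\omega$ has probability $O(\sqrt\omega)$ for every $\xi'$. For $n/2$ equally spaced points of the circle, the same bounds hold with an extra term $O(1/n)$.
\end{lemma}
\begin{proof}
We have $x\cdot\xi'=(\xi\cdot\xi')\cos t+|\xi\times\xi'|\sin t\cos\theta$ with $\theta$ uniform. This gives the first bound. In the second statement, either $|\xi\times\xi'|$ or $|x\cdot\xi'|$ is bounded below. All the sets concerned consist of at most two arcs.
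\end{proof}

\begin{proposition}\label{fractional}
We can choose $t_{m+1},\dots,t_J$ so that $\bar\Phi\varphi=1$ for some smooth $\varphi\ge0$ which is supported in $B(o,20\eps)$ and positive on $\bar D$.
\end{proposition}
\begin{proof}
Let $\psi$ be a continuous zonal function of mean zero, and put $F(x)=\sum_{b\in\cB}\psi(bx)$. The implied constants in this proof do not depend on $\psi$, $J$ or $b_{m+1},\dots,b_J$. We first show that
\begin{equation}\label{poincare}
\|\psi\|_1=O(F_1),\qquad\text{where } F_1=\int_D|F|.
\end{equation}
As in Lemma \ref{switch}, for $h\in H_{j+1}$ we have
\begin{equation}\label{dual}
F(hx)-F(x)=\sum_{b\in\cB_j}(\psi(bhx)-\psi(bx)).
\end{equation}
In particular $\int_D|\psi(h_1x)-\psi(x)|\,dx\le2F_1$. Near a point at distance $d_1$ from both $p$ and $h_1^{-1}p$, the heights of $x$ and $h_1x$ are smooth coordinates. By Fubini's theorem, there is a number $a$ with $\int|\psi-a|=O(F_1)$ near this point.

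Call a height \emph{good} if this estimate holds near some point of that height. It then holds near all such points. For $x\in D$, if $\hgt(x)$ is good then so is $\hgt(h_1x)$. Starting from $d_1$, we find that $[0,2d_1]$ and then $[0,3d_1]$ consist of good heights. Let $t\ge3\eps$. By \eqref{dual} and Lemma \ref{descent}, $t$ is good if all heights up to $t-\eta$ are good. So all heights are good. By compactness $\|\psi\|_1\le2\|\psi-a\|_1=O(F_1)$.

Next fix a smooth radial probability density $\varphi_0$ about $o$, supported in $B(o,15\eps)$ and positive on $\bar D$. The convolution $\psi_0$ of $\psi$ with this radial kernel is smooth and zonal. As a function of $u=\cos\hgt\in[0,1]$, it has integral zero and $C^2$-norm $O(\|\psi\|_1)$. Moreover
\[
F_0:=\int F\varphi_0=\sum_{j=0}^J\#H_j\cdot\psi_0(\cos t_j).
\]
Take $J$, and hence $k$, large. For $j\le m$, spread the mass $\#H_j$ with density $k/2$ over an interval centred at $\cos t_j$. These intervals are disjoint. Subtract these masses from the measure $k\,du$, and cut the remainder into $J-m$ intervals of mass $\#H$. Let $\cos t_{m+1},\dots,\cos t_J$ be their barycentres, moved by less than $k^{-2}$ so that all $t_j$ are distinct. All the intervals have length $O(1/k)$. By Taylor's formula,
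\begin{equation}\label{quadrature}
|F_0|=O(\|\psi\|_1/k).
\end{equation}

We claim that $\bar\Phi(\mu+\varphi_0)$ is constant for some probability measure $\mu$ on the support of $\varphi_0$. Otherwise the Hahn--Banach theorem separates the compact convex set of these measures from the constants. This gives $\psi\ne0$ as above, with $F+F_0>0$ on the support of $\varphi_0$. Then $\int|F|\varphi_0\le3|F_0|$, so $F_1=O(|F_0|)$. For large $k$ this contradicts \eqref{poincare} and \eqref{quadrature}. Finally, convolution with a narrow smooth radial kernel commutes with $\bar\Phi$. We apply it to $\mu+\varphi_0$ and normalize.
\end{proof}

From now on $\cB$ and $\varphi$ are fixed, and $n$ is large. We will use three standard tools.
\begin{itemize}
\item The Mecke formula \cite{lp}. For a Poisson process $\Xi$ of intensity $\mu$, we have $\mathbb E\sum_{x\in\Xi}f(x,\Xi)=\int\mathbb Ef(x,\Xi\cup\{x\})\,d\mu(x)$, and similarly for tuples of distinct points.
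\item McDiarmid's inequality \cite{mc}. Suppose a function of $N$ independent variables changes by at most $a$ when one variable changes. Then it deviates from its mean by more than $u$ with probability at most $2\exp(-2u^2/(Na^2))$.
\item Haxell's theorem \cite{ha}. Suppose the vertices of a finite graph of maximum degree at most $\Delta\ge1$ are partitioned into classes of size at least $2\Delta$. Then some independent set meets every class.
\end{itemize}

\section{Transports by small rotations}\label{sec-transport}

This section does not involve $\cB$ or $n$. A \emph{transport} $\tau$ is a finite family of pairs $(a,U)$, with $a\in G$ and $U$ a Jordan set, such that the \emph{sources} $U$ are pairwise disjoint and the \emph{targets} $aU$ are pairwise disjoint. We put $\partial\tau=\sum(aU-U)$. The transport lies in a set if all its sources and targets do.

For a step size $\sigma$ and a precision $s$, put
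\[
\lambda=\log(1/s),\qquad \rho=\sigma/\lambda,\qquad \ell=\lceil\lambda^2\rceil.
\]
The pair $(\sigma,s)$ is \emph{admissible} if $\lambda$ exceeds a sufficiently large absolute constant and
\[
s^{2/5}\le\sigma\le\exp(-\lambda^{1/4}).
\]
In this section $o(\cdot)$ refers to $\lambda\to\infty$. Note that $\sigma$ is smaller than any fixed power of $1/\lambda$.

Fix an admissible pair and an orthonormal basis $e_1,e_2,e_3$. A \emph{kit} is a family of rotations $a(v,X)$ with
\[
d\big(a(v,X),\exp(\sigma v)\exp X\big)\le s.
\]
Here $v\in\{\pm e_1,\pm e_2\}$, and $X$ is either $0$ or a vector $\pm0.99^i\rho\,e_j$ of length at least $s$, with $i\ge0$ and $1\le j\le 3$. A kit has $O(\lambda)$ members.

For a site $z\in\mathbb Ze_1+\mathbb Ze_2$, put $F(z)=\exp(\sigma z)$. We \emph{label} a lattice path by giving each step in direction $v$ a member $a(v,X)$. The label $a(v,0)$ is called \emph{plain}. Successive labels are multiplied on the left.

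\begin{lemma}[Steering Lemma]\label{steering}
Let $z_0,\dots,z_l$ be a lattice path with $l\le8\ell$ and $|z_i|\le3\ell$. Suppose it contains two perpendicular straight runs of $\ell$ steps. Let $g$ be within $\rho/2$ of $F(z_l)F(z_0)^{-1}$. Then there is a labelling, plain outside the two runs, whose product is within $s\sigma^6$ of $g$, and whose $i$th partial product is within $6\rho$ of $F(z_i)F(z_0)^{-1}$.
\end{lemma}
\begin{proof}
Fix $v$ and $X$ with $|X|\ge\lambda s$. Consider the Thue--Morse words
\[
u_0=a(v,0),\quad u_0'=a(v,X),\quad u_{i+1}=u_iu_i',\quad u'_{i+1}=u_i'u_i.
\]
A \emph{block} of order $i$ consists of $2^i$ consecutive steps in direction $v$, labelled by either $u_i$ or $u_i'$. Write $u_i^{-1}u_i'=\exp X_i$. Then $X_0=X+o(|X|)$.

For blocks of order $1,\dots,7$ we use only $X\perp v$ with $|X|\le\rho/\lambda^3$. Then $u_i=\exp(2^i\sigma(v+o(1)))$, and $\exp X_{i+1}=\exp(-X_i)\,u_i^{-1}\exp(X_i)\,u_i$. Therefore
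\[
X_{i+1}=-2^i\sigma\,v\times X_i+o(\sigma|X_i|).
\]
The two bounds on $|X|$ have ratio at least $\sigma^{-3/2}\lambda^{-5}$, which is much larger than $1/\sigma$. So the ranges of $|X_i|$ for consecutive orders overlap. Every coordinate direction is perpendicular to one of the two runs. Hence for each $\omega\in[s\sigma^6,\rho]$ and each $w\in\{\pm e_1,\pm e_2,\pm e_3\}$, one of the runs admits a block with $|X_i-\omega w/2|\le\omega/50$.

Place such a block for each $w$ and each $\omega=0.9^j\rho\ge s\sigma^6$. This takes $O(\lambda)$ steps. Start with the words $u_i$ on the blocks and plain labels elsewhere. The partial products then differ from $F(z_i)F(z_0)^{-1}$ by $O(\ell^2\sigma^2+\ell s+\rho/\lambda^2)=o(\rho)$.

Let $\Pi$ be the current product, and write $\Pi^{-1}g=\exp Y$. Initially $|Y|\le\rho$. Suppose $|Y|\le\omega=0.9^j\rho$. Choose $w$ with $Y\cdot w\ge|Y|/\sqrt3$. Then $|Y-\omega w/2|\le0.83\,\omega$. Change the word on the block belonging to $(\omega,w)$. All partial products are $1+o(1)$, so $Y$ becomes $Y-X_i+o(\omega)$, which has length at most $0.9\,\omega$. We continue until $\omega<s\sigma^6$. The changes move each partial product by at most $\sum_j0.52\cdot0.9^j\rho+o(\rho)$, so the bound $6\rho$ holds.
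\end{proof}

For $\ell<L\le2\ell$, the \emph{square} of side $L$ is the closed path
\[
0\to Le_1\to Le_1+Le_2\to Le_2\to0.
\]
Different squares meet only on the two coordinate lines, where we always use plain labels. We steer on the other two sides. So each of the $\ell$ squares can be given a product within $s\sigma^6$ of any prescribed $g$ with $d(g,1)\le\rho/2$.

For the rest of the section, $x$ is a point within $1/100$ of $e_3$.

\begin{lemma}\label{expansion}
Let $\tau$ be a transport in $B(x,\rho)$ whose rotations are the products of squares labelled in this way. Follow each source step by step around its square. This gives a transport $\tilde\tau$ in $B(x,\lambda^3\sigma)$ by members of the kit, with $\partial\tilde\tau=\partial\tau$. The sources and targets of $\tilde\tau$ which meet $B(x,\rho)$ are those of $\tau$.
\end{lemma}
\begin{proof}
A set at the site $z$ lies within $7\rho$ of $F(z)x$, and these points are at least $\sigma/2$ apart. So only sets at the same site could meet. At a nonzero site of the line $\mathbb Re_2$, the sets are preimages of targets of $\tau$ under one rotation. At any other nonzero site, they are images of sources of $\tau$ under one rotation. In both cases they are disjoint. The sum $\partial\tilde\tau$ telescopes.
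\end{proof}

We call $\tilde\tau$ the \emph{expansion} of $\tau$.

\begin{lemma}[Halving Lemma]\label{halving}
Let $Q^\pm,Q_1^\pm$ be four disjoint discs in $B(x,\rho/20)$, where $Q^\pm$ have radius $r$ and $Q_1^\pm$ have radius in $[r/2,r]$. Let $A^\pm\subset Q^\pm$ have equal area and complexity at most $M$, where $M\ge2$. Then there are $A_1^\pm\subset Q_1^\pm$ of equal area and complexity $O(M\log M)$, and a transport whose sources partition $A^+\cup A_1^-$ and whose targets partition $A^-\cup A_1^+$.

The transport uses $O(\log M)$ rotations within $\rho/2$ of $1$. They are chosen one after another, and each may be perturbed arbitrarily by $cr/M$ as soon as it is chosen.
\end{lemma}
\begin{proof}
Given two of the discs, let $g$ be the shortest rotation taking the centre of the first to a uniform random point within $3r$ of the centre of the second. For $y$ in the first disc, $gy$ has density comparable to $r^{-2}$ on the second.

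Let $\theta>0$ be a small absolute constant. For the discs $Q^+,Q^-$, the mean of $|gA^+\cap A^-|$ is comparable to $|A^+|^2/r^2$. Choose $g$ attaining at least the mean. A perturbation by $cr/M$ changes this area by $O(cr^2)$. Put the pair $(g,A^+\cap g^{-1}A^-)$ into the transport, and delete its source and target from $A^+$ and $A^-$. If $c$ is small in terms of $\theta$, then a bounded number of such steps leaves two sets of area at most $\theta r^2$ and complexity $O(M)$.

Cover the rest of $A^+$ by cells of a square grid in a gnomonic chart. Let the mesh $\omega$ be a small constant multiple of $r/M$, so that these $O(M^2)$ cells have total area at most $2\theta r^2$. We move the cells into $Q_1^+$ in rounds, using one rotation $g$ in each round. A cell is placed if its image lies in $Q_1^+$, at distance at least $\omega$ from the boundary and from all cells placed in earlier rounds. The excluded positions in $Q_1^+$ have area $O(\theta r^2)$. So each cell is placed with probability bounded below, and some $g$ places a fixed proportion of the remaining cells. Perturbations smaller than $\omega/2$ do no harm. After $O(\log M)$ rounds all cells are placed.

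The image $A_1^+$ of the rest of $A^+$ has complexity $O(M\log M)$. We define $A_1^-$ in the same way, and use the inverse rotations in the transport.
\end{proof}

Associated with the kit and with $x$ are the two discs
\begin{equation}\label{discs}
Q^\pm=B\big(\exp(\pm\rho e_1/100)x,\ \rho/1000\big).
\end{equation}

\begin{proposition}\label{transport}
Let $A^\pm\subset Q^\pm$ have equal area and complexity at most $\sigma^{5/2}/s$. Then there is a transport $\tau$ in $B(x,\lambda^3\sigma)$ by members of the kit, such that $\partial\tau=A^--A^+$, no source meets $Q^-$, and no target meets $Q^+$.
\end{proposition}
\begin{proof}
Put $\sigma'=\sigma/\lambda^5$ and $s'=s\exp(-\lambda^{1/4})$, and use primes for the associated data. The new pair is admissible, $s\sigma^6\le s'$, and
\begin{equation}\label{gain}
\sigma'^{5/2}/s'=(\sigma^{5/2}/s)\,\lambda^{-25/2}\exp(\lambda^{1/4}).
\end{equation}
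Moreover $B(x,\lambda'^3\sigma')\subset B(x,\rho/200)$. By Lemma \ref{steering}, we can label $O(\lambda)$ squares so that their products form a kit for $(\sigma',s')$.

Apply Lemma \ref{halving} $O(\log\lambda)$ times, to pass from $Q^\pm$ to the discs $Q'^\pm$ of the new kit. We take all intermediate discs in $B(x,\rho/20)\setminus B(x,\rho/200)$, disjoint from each other and from $Q^\pm$. The complexity grows by a factor $\lambda^{O(\log\lambda)}$. By \eqref{gain}, it stays below $\sigma'^{5/2}/s'$. In particular the permitted perturbations exceed $s'$. So each of the $O(\lambda\log\lambda)$ rotations can be taken to be the product of a further square. We obtain sets $A'^\pm\subset Q'^\pm$ which satisfy the hypothesis for the new kit, and a transport $\tau_0$ with
\[
\partial\tau_0=(A^--A^+)-(A'^--A'^+).
\]
It has no source in $Q^-$ and no target in $Q^+$. Inside $B(x,\rho/200)$, its sources lie in $Q'^-$ and its targets lie in $Q'^+$.

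Repeat this construction indefinitely, and denote the data at level $i$ by $\sigma_i,\lambda_i,\ell_i,A_i^\pm,\tau_i$. For $i\le N$ define $\tau_{i,N}$ downwards: $\tau_{N,N}$ is empty, and $\tau_{i,N}$ is the expansion of $\tau_i\cup\tau_{i+1,N}$. By induction, $\tau_{i+1,N}$ lies in $B(x,\rho_i/200)$ and has no source in $Q_{i+1}^-$ and no target in $Q_{i+1}^+$. So the union is a transport, and Lemma \ref{expansion} continues the induction. We get
\[
\partial\tau_{0,N}=(A^--A^+)-(A_N^--A_N^+).
\]
The families $\tau_{0,N}$ increase with $N$. Take their union, and merge the sources which belong to the same member of the kit. Since $|A_N^\pm|\to0$, the result has all the required properties, provided that the merged sources are Jordan sets.

The sources added after stage $N$ arise from subsets of $B(x,\lambda_N^3\sigma_N)$ by $N$ expansions. The expansion at level $i$ involves at most $8\ell_i^2$ partial products. So all these sources lie in a finite union of closed discs of total area
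\[
O\Big(\lambda_N^6\sigma_N^2\prod_{i<N}8\ell_i^2\Big)=O\Big(\lambda_N^6\prod_{i<N}9\lambda_i^{-6}\Big).
\]
This tends to zero, because $\lambda_N\le2\lambda_{N-1}$. Outside these discs, each merged source agrees with a finite union of Jordan sets. So its boundary has measure zero.
\end{proof}

\section{Absorbers}\label{sec-absorber}

Put $R=n^{-1.1}$ and $r=R/(\log n)^5$. An absorber is a part of the tile which can be rearranged so as to vacate a prescribed subset of a disc of radius $r$, and nothing else.

\begin{proposition}\label{absorber}
Every $x_0\in S^2$ has a neighbourhood $\Omega$ such that, for all large even $n$, there is a set $\cU$ of $(\log n)^{O(1)}$ rotations with the following properties.
\begin{enumerate}
\item We have $gB(x,R)\subset D$ for $g\in\cU$ and $x\in\Omega$.
\item The axes $\alpha(bg)$, $(b,g)\in\cB\times\cU$, are at mutual distances at least $cn^{-1/3}$. One of the rotations $bg$ belongs to $\Gamma$, and the axes of all the others have height at least $c$.
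\item Let $x\in\Omega$ and $T_x=\sum_{g\in\cU}gB(x,R)$. For every $E\subset B(x,r)$ of complexity at most $n^{1/20}$, there is a finite sum $f$ of Jordan subsets of $D$ with $\Phi f=\Phi T_x-[E]$.
\end{enumerate}
\end{proposition}

We call $T_x$ an \emph{absorber}, and $B(x,r)$ its \emph{entrance}. The proof occupies the rest of the section. We first make a finite model with $Z$ in place of $\Gamma$, which does not depend on $n$.

A \emph{switch} is a triple $(g,h,j)$ with $g\in G$, $0\le j\le m$ and $h\in H_{j+1}\setminus H_j$. Applied to a set $U$, it replaces $gU$ by $hgU$. We call $g$ its \emph{seat}. In view of Lemma \ref{switch}, the rotations $bhg$ and $bg$, for $b\in\cB_j$, are called its positive and negative \emph{terms}. The axes of the negative terms belong to $P(g)$. Those of the positive terms belong to $P^+(g)\setminus P(g)$. The height of a term $u$ means $\hgt(ux_0)$.

\subsection*{Two trees of switches}
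The first tree starts with the single positive term $1$. The second starts with the $k$ negative terms $bg_0$, $b\in\cB$, where $g_0x_0=o$ and $\alpha(1)\notin P^+(g_0)$. We count $g_0$ as a seat.

Suppose $u$ is an uncancelled term of height $t\ge3\eps$. Take $j,h,x$ from Lemma \ref{descent}, and $\zeta\in Z$ with $\zeta ux_0=b_jx$. Put $g=b_j^{-1}\zeta u$. One of the switches $(g,h,j)$ and $(hg,h^{-1},j)$ has $\zeta u$ as a term of sign opposite to that of $u$. Add this switch to the tree, and declare $u$ and $\zeta u$ cancelled.

A change of $\zeta$ turns $P^+(g)$ about $\alpha(u)$. After a small change, $P^+(g)\setminus\{\alpha(u)\}$ avoids $\alpha(1)$ and all earlier sets $P^+$, and the new uncancelled terms have height at most $t-\eta/2$. So the process ends.

The remaining terms are the \emph{leaves}. They have heights less than $3\eps$ and distinct axes. Their signs add up to $1$ in the first tree and to $-k$ in the second. The constellations of the seats are disjoint, since the axis of a cancelled pair lies only in the constellation belonging to its negative term.

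Choose one more seat $g_*$, with $g_*x_0=o$ and with $P^+(g_*)$ avoiding all the axes so far.

\subsection*{Routes}
A \emph{route} from $u$ to $u'$ is a sequence of switches $(g_i,h_1,0)$, $1\le i\le l$, with
\[
g_1=\zeta_0u,\qquad g_{i+1}=\zeta_ih_1g_i,\qquad u'=\zeta_lh_1g_l,\qquad \zeta_i\in Z.
\]
It is \emph{exact} if all $\zeta_i\in\Gamma$. By Lemma \ref{switch}, an exact route applied to $U$ changes the image under $\Phi$ by $[u'U]-[uU]$. Multiplication on the right by any rotation preserves exact routes.

The axes $\xi_i=\alpha(g_i)$ and $\xi_{l+1}=\alpha(u')$ form a chain with links of length $d_1$. Conversely, every such chain of points near $x_0$ gives a route, by the conditions $g_i\xi_i=p$ and $h_1g_i\xi_{i+1}=p$. The constellation $P(g_i)$ is rigidly attached to the $i$th link. It contains $\xi_i$ but not $\xi_{i+1}$.

\begin{lemma}\label{route}
Let $u,u'$ have distinct axes and heights less than $3\eps$, and let a finite set of axes be given. Then there is a route from $u$ to $u'$ such that all $g_ix_0\in B(o,7\eps)$, and $\xi_{l-1},\xi_l,\xi_{l+1}$ are not collinear. Moreover its constellations are pairwise disjoint and avoid the given set, except that $\alpha(u)\in P(g_1)$.
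\end{lemma}
\begin{proof}
Two points at distance less than $2d_1$ can be joined by two links. So the axes of $u$ and $u'$ can be joined by a zigzag in $B(x_0,5\eps)$. We may assume that $l\ge4$, that $\xi_{l-2}\ne\xi_{l+1}$, and that no two consecutive links among the last three are collinear. These three links can then follow any small motion of $\xi_{l-2}$.

For $i=1,\dots,l-3$ in turn, rotate the $i$th link slightly about $\xi_i$. This makes $P(g_i)\setminus\{\xi_i\}$ and $\xi_{i+1}$ avoid all earlier axes.

Now flex the last three links with their ends fixed. In this analytic motion, $\xi_{l-1}$ and $\xi_l$ run along circles with different centres $\xi_{l-2}$ and $\xi_{l+1}$. It suffices to see that no unwanted coincidence of axes persists throughout the motion.

The axes attached to the two outer links, other than $\xi_{l-2}$, move on circles about these centres. Two circles with different centres have only finitely many common points. An axis attached to the middle link also moves, for otherwise it would equal both centres. Finally, the angle at $\xi_{l-1}$ is not constant, since $\dist(\xi_{l-2},\xi_l)$ is not. The same holds at $\xi_l$. So adjacent constellations turn relative to each other, about a point which belongs to only one of them.
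\end{proof}

By Lemma \ref{route}, we add the following routes to the model: one from each positive leaf to $g_*$, one from $g_*$ to each negative leaf, and one from $h_1^ig_*$ to $g_*$ for each $1\le i\le4$. All the constellations are disjoint, with one exception. The axis $\alpha(g_*)\in P(g_*)$ also lies in the first constellation of each route leaving $g_*$.

For each route, the map $(\zeta_0,\dots,\zeta_l)\mapsto u'$ is a submersion, because the last three variables rotate about three independent axes. So the route can be made to depend smoothly on its ends. Rounding the $\zeta_i$ to $\Gamma$ gives an exact route. Either end may be prescribed, and the other end and the seats move by $O(1/n)$.

\subsection*{The set $\cU$}
Round the elements $\zeta$ in the trees to $\Gamma$, starting from the roots. The seats and leaves move by $O(1/n)$, and we keep their names. The two terms of a cancelled pair now contribute opposite amounts to the image under $\Phi$.

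Assign the four directions $v$ to the four powers $h_1^i$. The switch $(g_*,h_1^i,0)$, followed by a rounded route, leads from $g_*$ to $g_*a$, where $a$ can be prescribed near $1$ up to an error $O(1/n)$. In this way we realize a \emph{coarse kit}, with $\sigma_0=n^{-1/3}$ and $s_0$ a large constant times $1/n$. We choose its basis so that the plane of its lattice contains no axis of the model. Multiplying on the right by $\pi\in G$, we see that a step with label $a$ is realized by switches which turn $[g_*\pi U]$ into $[g_*a\pi U]$.

Next put $s=n^{-2.9}$, $\lambda=\log(1/s)$ and $\sigma=R/\lambda^3$. Both $(\sigma_0,s_0)$ and $(\sigma,s)$ are admissible, and $s_0\sigma_0^6\le s$. By Lemma \ref{steering}, we label $O(\log n)$ squares by the coarse kit, so that their products form a \emph{fine kit} for $(\sigma,s)$, with third basis vector $x_0$. Let $Q^\pm$ be its discs \eqref{discs}.

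There are boundedly many leaves, and $r=o(\sigma/\lambda)$. So for each leaf $u$ we can choose a vector $Y_u$ of length $O(\sigma)$ with the following property. For all $x$ in a small neighbourhood $\Omega$ of $x_0$, the discs $\exp(Y_u)B(x,2r)$ are disjoint, and each lies in $Q^+$ or $Q^-$ according to the sign of $u$. We give each leaf one more square, say of side $L$. Below, $F$ and $e_1,e_2$ refer to the coarse kit.
\begin{itemize}
\item For a positive leaf $u$, take an exact route from $u$ to $g_*\pi$, with $\pi$ within $O(1/n)$ of $F(Le_1+e_2)$. Continue from the site $Le_1+e_2$ along the square to $0$. Steer so as to end at $g_*a_u$, with $d(a_u,\exp Y_u)\le s$. This turns $[uU]$ into $[g_*a_uU]$.
\item For a negative leaf $u$, take an exact route from $g_*\pi$ to $u$, with $\pi$ within $O(1/n)$ of $F(e_1+Le_2)$. Steer along the square from $0$ to $e_1+Le_2$, so that the product is $\pi a_u^{-1}$ with $d(a_u,\exp Y_u)\le s$. Continue with the route multiplied on the right by $a_u^{-1}$. Applied to $a_uU$, this turns $[g_*a_uU]$ into $[uU]$.
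\end{itemize}

To each site $z$ in use we attach a rotation $\pi_z$. On the line $\mathbb Re_1$, it is the product of the plain labels from $0$ to $z$. On the line $\mathbb Re_2$, it is the inverse of the product from $z$ to $0$. Any other site lies on only one path. There $\pi_z$ is the partial product, multiplied on the right by $\pi$ in the case of a positive leaf. In all cases $d(\pi_z,F(z))=o(\sigma_0)$.

We realize each step leaving $z$ by its switches multiplied on the right by $\pi_z$. If two steps leave $z$, then they share the seat $g_*\pi_z$. Let $\cU$ consist of all these seats, the seats of the routes at the leaves, the seats of the trees, and $g_0$.

\begin{proof}[Proof of Proposition \ref{absorber}]
There are $O(\log^4n)$ seats, and each is within $o(1)$ of a seat of the model. This gives (1) for small $\Omega$.

Axes which come from different axes of the model are at distance at least $c$. Suppose two of them come from the same axis of the model. Then they belong to different sites $z,z'$. Labels in the same direction differ by $o(\sigma_0)$, and so do the seats which realize them. Hence the two axes are within $o(\sigma_0)$ of $F(z)^{-1}\xi$ and $F(z')^{-1}\xi$, for one $\xi$ close to the axis of the model. Their distance is at least $\sigma_0|(z-z')\times\xi|-o(\sigma_0)\ge c\sigma_0$, by the choice of the lattice plane. The initial term $1$ is cancelled by a negative term in $\Gamma$, either in the tree or at the start of its route. This gives (2).

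For (3), let $U$ be the disc about $x$ of area $|E|/k$. Remove $g_0U$ from $T_x$. Apply the switches of the first tree to $E$, and those of the second tree to $U$. The image under $\Phi$ changes by
\[
-[E]+\sum_{\text{leaves }u}\pm[uE_u],
\]
where $E_u$ is $E$ or $U$ according to the tree. The signed areas of the sets $E_u$ add up to $|E|-k|U|=0$.

Now use the paths constructed for the leaves. The change becomes
\[
-[E]+[g_*A^+]-[g_*A^-],
\]
where $A^\pm\subset Q^\pm$ is the union of the sets $a_uE_u$ of the given sign. These two sets have equal area, and their complexity is $O(n^{1/20})\le\sigma^{5/2}/s$. Proposition \ref{transport} gives a transport $\tau$ in $B(x,R)$ by the fine kit, with $\partial\tau=A^--A^+$. Send each source of $\tau$ around its square. The change becomes $-[E]$.

It remains to check that the sets removed at each seat $g$ are the images under $g$ of disjoint subsets of $B(x,R)$. For steps leaving the line $\mathbb Re_1$ or running along it, these subsets are sources of $\tau$ and parts of $A^-$. They are disjoint because no source meets $Q^-$. For steps along $\mathbb Re_2$, they are targets of $\tau$ and parts of $A^+$. They are disjoint because no target meets $Q^+$. Every other seat is used for only one set. So the resulting function $f$ is a finite sum of Jordan sets. They lie in $D$, because $H$ preserves $D$.
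\end{proof}

\section{A random packing}\label{sec-packing}

Cover the sphere by finitely many neighbourhoods $\Omega$ from Proposition \ref{absorber}. Let $K=(\log n)^{O(1)}$ bound the sizes of their sets $\cU$. Put $\delta=(\log n)^{-\kappa}$, where the large constant $\kappa$ will be fixed in Section \ref{sec-finish}. The constants $c$ and $O(\cdot)$ do not depend on $\kappa$ unless this is indicated.

\subsection*{The poles}
Choose a direction at $p$ which is neither parallel nor perpendicular to the direction towards any other axis in $P(1)$. Let $W$ be the sector of $B(p,\delta)$ of angle $4\pi/n$ around this direction. Then $[W]$ is the set of points of height less than $\delta$.

For $b\ne1$, the heights on $bW$ fill an interval of length $O(\delta)$ with one end at $\hgt\alpha(b)$. By \eqref{general}, these intervals are disjoint and stay away from $0$ and $\frac\pi2$. Each parallel meets $bW$ in an arc of length $O(\delta/n)$. Therefore $\Phi W\le1$. Let $\cZ$ be the set of points whose height lies in one of these intervals, or within $\delta$ of $0$ or $\frac\pi2$. A disc of radius at most $R$ outside $\cZ$ has disjoint images under $\Gamma$.

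\subsection*{The rounds}
There will be rounds $0,1,\dots,I$. The \emph{candidates} of round $0$ are absorbers, and those of later rounds are discs. The \emph{footprint} of a candidate is its image under $\Phi$. The candidate is \emph{proper} if its footprint is at most $1$ and avoids $\cZ$. The candidates of different rounds form independent Poisson processes with deterministic intensities. Each carries an independent uniform mark in $[0,1]$.

In round $0$ we take, for each $\Omega$, the absorbers $T_x$ with $x\in\Omega$ at intensity $\mu_0=c_1/(K^2nR^2)$. Here $c_1$ is a small constant. We discard those which are not proper. A proper one is \emph{accepted} if its footprint meets no other remaining footprint.

Let $w_0$ be the expected sum of the accepted absorbers. It is a sum of $O(K)$ rotated convolutions of functions bounded by $\mu_0$ with a disc of radius $R$. So $w_0\le\varphi/(2n)$ for small $c_1$, and $w_0$ is $O(1/(nR))$-Lipschitz. Call a point \emph{reserved} if it lies in $\Gamma B(x,r/2)$ for some accepted $T_x$.

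\begin{lemma}\label{reserved}
Suppose $\hgt(y)\in[c,\frac\pi2-c]$ and $\dist(y,\cZ)\ge c\delta$. If $\kappa$ is large, then $y$ is reserved with probability at least $(\log n)^{-\kappa_0}$, where $\kappa_0$ does not depend on $\kappa$.
\end{lemma}
\begin{proof}
Let $x$ be uniform in $\Gamma B(y,r/2)$. The centres of two discs $bgB(x,R)$ have heights within $2R$ only if $x$ is within $O(Rn^{1/3})$ of a bisector of their axes. The disc with $bg\in\Gamma$ avoids $\cZ$. By Lemma \ref{circle} and Proposition \ref{absorber}(2), every other disc meets $\cZ$ with probability $O(\sqrt\delta)$. So the proportion of improper $T_x$ is $O(K^2n^{-1/3}+K\sqrt\delta)=o(1)$.

The expected number of other footprints meeting a given one is $O(K^2nR^2\mu_0)=O(c_1)$. So a proper candidate is accepted with probability at least $\frac12$. Accepted footprints are disjoint. Hence $y$ is reserved with probability at least $c\mu_0nr^2$.
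\end{proof}

Choose an $O(1/\delta)$-Lipschitz function $\chi:S^2\to[0,1]$ as follows. It vanishes at $x$ if some $bx$ is within $\delta$ of $\cZ$, or if two of the heights $\hgt(bx)$ are within $\delta$ of each other. It equals $1$ if neither holds with $2\delta$ in place of $\delta$. Then $\int(1-\chi)=O(\delta)$. Put
\[
w=\chi\cdot(\varphi/n-w_0),\qquad \beta=\frac1{100k^2\|\varphi\|_\infty},\qquad q_i=(1-\beta)^i,\qquad r_i=\delta^{2i}r.
\]
Let $I=O_\kappa(\log\log n)$ be the least index with $q_I\le\delta$.

For $1\le i\le I$, let $p_i(y)$ be the probability that $B(y,r_i)$ meets no footprint accepted before round $i$. The candidates of round $i$ are the discs $B(x,r_i)$ with intensity $\mu_i$, where
\[
\mu_i(x)=\frac{2\nu_i(x)}{\prod_{b\in\cB}p_i(bx)},\qquad \nu_i(x)=\frac{\beta q_{i-1}w(x)}{|B(x,r_i)|}.
\]
They are all proper. A candidate is \emph{eligible} if its footprint meets no footprint accepted earlier. It is \emph{isolated} if, in addition, its footprint meets that of no other eligible candidate of the round. An isolated candidate is accepted if its mark is below a threshold depending on $i$ and $x$. The thresholds will be chosen in Proposition \ref{packing}.

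Say that an event \emph{concerns} a set $V$ if it is determined by the accepted candidates whose footprints meet $V$.

\begin{lemma}\label{local}
Run the process up to some round, and suppose $p_i\ge\delta/3$ in all these rounds.
\begin{enumerate}
\item Let at most $2k$ events concern one disc of radius $R$ each. Suppose the heights of the centres are at least $n^{-1/10}$ apart. Then the probability that all occur is the product of their probabilities, up to $O(n^{-1/10})$.
\item Let at most $n$ events concern at most $k$ discs of radius $R$ each. Suppose that every set $\Gamma B(y,R)$ meets $O(1)$ of these discs, counted with multiplicity. Then, with probability $1-O(n^{-10})$, the number of events which occur is within $n^{0.9}$ of its mean.
\end{enumerate}
\end{lemma}
\begin{proof}
Join two candidates if their footprints meet. An event concerning $V$ is determined by the candidates reached from $V$ by paths of at most $2I+2$ candidates. The expected number of candidates whose footprints meet a given footprint, or a given disc of radius $R$, is at most $\Delta=\exp(O_\kappa((\log\log n)^2))$. Note that $\Delta^{O(I)}=n^{o(1)}$.

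(1) Consider a path of $O(I)$ candidates joining two of the discs. It contains a candidate which meets its predecessor and its successor in two discs whose heights differ by at least $n^{-1/8}$. The corresponding axes are then at least $n^{-1/8}$ apart. All heights in a footprint are at least $\delta$. By Lemma \ref{circle}, for a given predecessor and successor, the expected number of such candidates is at most
\[
n^{o(1)}\sqrt{Rn^{1/8}/\delta}\le n^{-2/5}.
\]
Count the rest of the path from its two ends. By the Mecke formula, such a path exists with probability at most $n^{-2/5+o(1)}$. This remains true if the intensities are doubled.

Now expose the candidates reached from the first disc. Resample the process on the region of the parameter space which has been inspected. The new process has the original law and is independent of the first event. The other events have the same outcome in both processes, unless their superposition contains a path as above. Induction on the number of events gives (1).

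(2) Fix a maximal $R$-separated family of $\Gamma$-orbits, and consider their $R$-neighbourhoods. Before running the rounds, discard every candidate whose footprint meets a neighbourhood that is met by more than $\Delta\log^2n$ footprints. With probability $1-O(n^{-20})$ nothing is discarded. So it suffices to treat the modified process.

In the modified process all degrees are $O(K\Delta\log^2n)$. Adding one candidate changes the set of surviving candidates in $O(K\Delta\log^2n)$ places. So it changes the acceptance of $n^{o(1)}$ candidates, and it changes our count by $n^{o(1)}$. The total number of candidates is Poisson with mean $n^{1.2+o(1)}$, and is within $n^{0.7}$ of its mean with probability $1-O(n^{-20})$. Given this number, we apply McDiarmid's inequality. The conditional mean changes by $n^{o(1)}$ when the number changes by one. This gives (2).
\end{proof}

Put $r_*=\delta^2r_I$ and $\Psi=\bar\Phi((1-\chi)\varphi)$. The function $\Psi$ is zonal and $O(1/\delta)$-Lipschitz, with $0\le\Psi\le1$ and $\int\Psi=O(\delta)$.

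\begin{proposition}\label{packing}
The thresholds can be chosen so that, for $1\le i\le I$, we have $p_i\ge q_{i-1}/3$ and the accepted candidates of round $i$ have intensity $\nu_i$. Then, for every $y$, the probability that $B(y,3r_*)$ is not contained in an accepted footprint is at most $\Psi(y)+O(\delta)$.
\end{proposition}
\begin{proof}
Suppose the intensities are as stated up to round $i$, and let $\omega=O(\delta^2r_i)$. The functions $\Phi w_0$ and $\Phi w$ are bounded and $O(1/R)$-Lipschitz. So the expected number of discs in accepted footprints which meet $B(y,\omega)$ is
\begin{equation}\label{covered}
\Phi w_0(y)+(1-q_i)\Phi w(y)+O(\delta^2).
\end{equation}
The same formula holds for the discs which contain $B(y,\omega)$. As there is at most one such disc, it is then a probability.

We have $\Phi w_0\le\frac12+O(1/n)$ and $\Phi w_0+\Phi w\le1+O(1/n)$. So \eqref{covered} gives $p_{i+1}\ge q_i/2-O(\delta^2)\ge q_i/3$ for $i<I$. We also have
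\[
1-\Phi w_0-\Phi w\le\Phi((1-\chi)\varphi/n)+O(1/n)=\Psi+O(1/(n\delta)).
\]
So \eqref{covered} for $i=I$ gives the last assertion.

It remains to choose the thresholds of round $i$, given $p_i\ge q_{i-1}/3\ge\delta/3$. Fix $x$ with $w(x)>0$, and put $\Pi=\prod_bp_i(bx)\ge(\delta/3)^k$. By Lemma \ref{local}(1), a candidate at $x$ is eligible with probability $(1+o(1))\Pi$.

Its footprint meets that of a candidate at $x'$ only if $b'x'\in\Gamma B(bx,2r_i)$ for some $b,b'\in\cB$. For fixed $b,b'$, these $x'$ form a set of area at most $4n|B(x,r_i)|$. By Lemma \ref{circle}, for all but a proportion $n^{-c}$ of them, the heights of the points $b''x'$ with $b''\ne b'$ are at least $n^{-1/10}$ from all heights in $\cB x$. For these $x'$, Lemma \ref{local}(1) shows that both candidates are eligible with probability at most
\[
(1+o(1))\,\Pi\prod_{b''\ne b'}p_i(b''x').
\]
The exceptional $x'$ have $\mu_i$-measure $O(n^{-c}\delta^{-k})=o(\Pi)$. Integrating against $\mu_i$, we find that $x$ is eligible but not isolated with probability at most $(24k^2\beta\|\varphi\|_\infty+o(1))\Pi\le\Pi/4$.

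So $x$ is isolated with probability at least $\Pi/2=\nu_i(x)/\mu_i(x)$. A suitable threshold makes the probability of acceptance exactly $\nu_i(x)/\mu_i(x)$.
\end{proof}

\section{Completing the tiling}\label{sec-finish}

We cover each remaining gap by a new piece of the tile, whose other $k-1$ images fall into entrances of absorbers.

\begin{lemma}\label{options}
For every $y$ of height at least $\delta$, there are $b\in\cB$ and at least $cn$ elements $\gamma\in\Gamma$, such that $x=b^{-1}\gamma y$ lies in $B(o,9\eps)$ and has the following properties. The heights of the points $b'x$, $b'\ne b$, lie in $[c,\frac\pi2-c]$ and are at least $c$ apart. Moreover, for $b'\ne b$,
\begin{equation}\label{transverse}
\dist(b'x,\cZ)\ge c\delta,\qquad |\det(\alpha(b),\alpha(b'),x)|\ge c\delta.
\end{equation}
\end{lemma}
\begin{proof}
If $\hgt(y)$ is below a small constant, take $b=1$. Take $x$ in a small fixed angle at $p$ around the direction opposite to $W$. Then $\hgt(b'x)$ is close to $\hgt\alpha(b')$, but differs from it by at least $c\hgt(y)$, on the side opposite to the heights of $b'W$. The determinant is also at least $c\hgt(y)$, by the choice of the direction.

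Otherwise take $b=b_j$ with $|t_j-\hgt(y)|\le2\eps$. The circle $\hgt(bx)=\hgt(y)$ has an arc in $B(o,3\eps)$. Exclude the points of this arc where a determinant vanishes, where two of the heights $\hgt(b'x)$ agree, or where one of them equals $\frac\pi2$ or the height of an axis in $P(1)$. By \eqref{general}, only finitely many points are excluded. Compactness in $\hgt(y)$ gives uniform constants.
\end{proof}

As $\gamma$ varies, $x$ runs over equally spaced points on the circles about $\alpha(b)$. The determinant in \eqref{transverse} is, up to sign, the derivative of $x\cdot\alpha(b')$ with respect to the angle. Since $R=o(\delta/n)$, we get the following fact, which also holds with $b$ and $b'$ interchanged:
\begin{equation}\label{sparse}
\begin{gathered}
\text{among the points where the determinant is at least $c\delta$ in modulus,}\\
\text{only $O(1)$ have $\hgt(b'x)$ in a given interval of length $O(R)$.}
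\end{gathered}
\end{equation}

\begin{proof}[Proof of the Theorem]
Take a fundamental sector of $\Gamma$ and delete the points of height less than $\delta$. Cut the rest by meridians and parallels into cells $Q$ of diameter at most $r_*$ and area at least $cr_*^2$. Choose $y_Q\in Q$. The points $x$ given by Lemma \ref{options} for $y_Q$ are the \emph{options} of $Q$. The points $b'x$, $b'\ne b$, are the \emph{outputs} of the option. There are fewer than $n^3$ cells and outputs in all.

An option is \emph{valid} if all its outputs are reserved. By Lemmas \ref{reserved} and \ref{local}(1), this has probability at least $\frac12(\log n)^{-k\kappa_0}$. By \eqref{sparse} and Lemma \ref{local}(2), with probability $1-o(1)$ every cell has at least
\begin{equation}\label{many}
cn(\log n)^{-k\kappa_0}
\end{equation}
valid options.

Call a cell \emph{unfinished} if it is not contained in an accepted footprint. Two options of different unfinished cells \emph{conflict} if an output of one is within $2r_*$ of the $\Gamma$-orbit of an output of the other.

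Fix an output $y$. Suppose an option of an unfinished cell uses $b$, and its output belonging to $b'$ is within $2r_*$ of $\gamma y$. Put $x'=b'^{-1}\gamma y$. Then $|\det(\alpha(b),\alpha(b'),x')|\ge c\delta/2$, and $B(bx',3r_*)$ is not contained in an accepted footprint. Each triple $(b,b',\gamma)$ accounts for $O(1)$ options. By Proposition \ref{packing}, the expected number of such triples is at most
\[
\sum_{b\ne b'}\sum_{\gamma\in\Gamma}\big(\Psi(bb'^{-1}\gamma y)+O(\delta)\big).
\]
Since $\Psi$ is $O(1/\delta)$-Lipschitz, we may replace the sum over $\Gamma$ by $n$ times the integral over $Z$. On each of the two circles of integration, $x'\cdot\alpha(b)$ has an arcsine distribution on an interval of length at least $c$. Its density is bounded in $L^{3/2}$. By H\"older's inequality, the sum is $O(n\|\Psi\|_3+n\delta)=O(n\delta^{1/3})$. By \eqref{sparse} and Lemma \ref{local}(2), with probability $1-o(1)$ every option conflicts with $O(n\delta^{1/3})$ others.

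Take $\kappa>3k\kappa_0$, and large enough for Lemma \ref{reserved}. Fix an outcome for which both this bound and \eqref{many} hold. Haxell's theorem gives one valid option $b^{-1}\gamma y_Q$ for each unfinished cell $Q$, with no conflicts. Let $Q'$ be the part of $Q$ outside $\Phi W$ and the accepted footprints. It has bounded complexity, since the discs in the footprints are disjoint and larger than $Q$. Put $V_Q=b^{-1}\gamma Q'\subset D$. Then
\[
\Phi V_Q=[Q']+\sum_{b'\ne b}[b'V_Q].
\]
Each $b'V_Q$ in the last sum lies within $r_*$ of an output. So some element of $\Gamma$ moves it into the entrance of an accepted absorber $T_x$. The sets arriving in one entrance are disjoint, and their number is $O((r/r_*)^2)=n^{o(1)}$. So their union $E_x$ has complexity $n^{o(1)}$. By Proposition \ref{absorber}(3), there is $f_x$ with $\Phi f_x=\Phi T_x-[E_x]$.

Let $f$ be the sum of $W$, the accepted discs, the sets $V_Q$, and the functions $f_x$ for all accepted absorbers. The sets $\Phi W$, $[Q']$ and the accepted footprints partition the sphere, and the terms $[E_x]$ cancel. Therefore
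\[
\Phi f=1\quad\text{almost everywhere}.
\]
The function $f$ is a finite sum of Jordan subsets of $B(o,20\eps)$, and $f\le\Phi f=1$. Let $T$ be the closure of the interior of the union of these subsets. Then $\partial T$ has measure zero, and $T=f$ almost everywhere. So the $kn$ sets $\gamma bT$ have pairwise disjoint interiors. Their union is closed and has full measure, so it is the whole sphere.

Finally we make $T$ connected. In the gnomonic chart at $o$, enclose $T$ in a square of diameter less than $60\eps$. Let $\Sigma$ be the union of $\partial T$ and the boundaries of all closed dyadic subsquares which meet $\partial T$. This is a compact null set. It is connected, since the boundary of a dyadic square meets that of its parent, and these boundaries are dense in $\Sigma$. Every component of $T$ meets $\partial T$, so $T\cup\Sigma$ is connected. As $T$ is closed and $\Sigma$ is nowhere dense, $T\cup\Sigma$ has the same interior as $T$, and its boundary is $\Sigma$. It remains to take $60\eps<\eps_0$.
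\end{proof}

\end{document}
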